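\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}

\def\Q{\mathbb Q}
\def\F{\mathcal F}
\def\cP{\mathcal P}
\def\cH{\mathcal H}
\def\U{\mathcal U}
\def\L{\mathfrak L}
\def\M{\mathbf M}
\def\tD{\widetilde D}
\def\p{\partial}
\def\iv{^{-1}}
\def\ve{\varepsilon}

\begin{document}

\title{Short proofs of some properties of\\
the hypergeometric series of mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zagier and Zinger showed that the hypergeometric series attached to a
Calabi-Yau hypersurface of degree $n$ returns to itself after $n$ applications
of a certain nonlinear map. We derive this, together with the accompanying
product and symmetry identities, from one observation: the map permutes
cyclically the $n$ first-order factors of the hypergeometric operator.
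We also give short proofs of their theorems on the expansion of the series at
infinity, and obtain along the way the polynomiality of its logarithmic
derivative which they conjectured.
\end{abstract}

\section{Introduction}

The mirror formulas for the quintic threefold in genus zero \cite{CDGP} and in
genus one \cite{BCOV} are built from one hypergeometric series. Zinger's proof
of the genus one formula, for Calabi-Yau hypersurfaces of any degree \cite{Z},
depends on identities for this series which were established by Zagier and
Zinger in \cite{ZZ}. These identities have since been used in higher genus as
well, for instance in \cite{LP}. The four theorems of \cite{ZZ} are
Theorems~\ref{per}--\ref{rec} below, and our purpose is to prove them more
simply. The proofs are self-contained. Those of Theorems~\ref{per}
and~\ref{sym} are complete by the end of Subsection~\ref{per_subs}.

Fix an integer $n\ge1$ and put $D=x\,d/dx$ and $D_w=D+w$. Let $\cP$ be the set
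of series in $1+x\,\Q(w)[[x]]$ none of whose coefficients has a pole at $w=0$.
For $F\in\cP$ put
$$\M F=\frac1w\,D_w\biggl(\frac{F(w,x)}{F(0,x)}\biggr).$$
The quotient equals $1$ at $w=0$, so $\M F$ again lies in $\cP$. The series to
be studied is
$$\F(w,x)=\sum_{d=0}^\infty x^d\,
\frac{\prod_{r=1}^{nd}(nw+r)}{\prod_{r=1}^d\bigl((w+r)^n-w^n\bigr)}\ \in\ \cP .$$

\begin{thm}\label{per}
$\M^n\F=\F$.
\end{thm}

The orbit of $\F$ thus gives rise to $n$ power series
$I_p(x)=(\M^p\F)(0,x)$, $0\le p\le n-1$. They are related as follows.

\begin{thm}\label{sym}
We have
\begin{align}
I_0I_1\cdots I_{n-1}&=(1-n^nx)\iv,\label{prod1}\\
I_0^{\,n-1}I_1^{\,n-2}\cdots I_{n-1}^{\,0}&=(1-n^nx)^{-(n-1)/2},\label{prod2}\\
I_p&=I_{n-1-p}\qquad(0\le p\le n-1).\label{refl}
\end{align}
\end{thm}

The proof in \cite{ZZ} applies reduction of order repeatedly to two auxiliary
hypergeometric series, follows the top coefficients of the resulting equations,
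and obtains \eqref{refl} by a further induction on Taylor coefficients.
Symmetries like \eqref{refl} have also been derived from two-point
Gromov-Witten invariants \cite{PZ}, from crystalline cohomology \cite{Y}, and,
for general self-dual operators of Calabi-Yau type, from an invariant pairing
and filtrations on the associated differential module \cite[Corollary~3.20]{B}.

Here we factor the differential operator of $\F$ first, and then observe that
$\M$ moves the rightmost factor to the left end. This gives the periodicity. It
also shows that \emph{every} factorization is the one formed from the $I_p$,
so that the symmetry comes from reading a factorization backwards.
The tools are classical. Factorization into first-order operators, and its
reversal under taking adjoints, go back to Frobenius \cite{F} (see
\cite[Chapter~V]{I}). Reordering the factors is the Darboux transformation,
studied for operators of order $n$ by Adler \cite{A}. The factorization we use
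is essentially the local normal form of Bogner \cite{B}, which is the closest
later work, and its inverse already occurs in \cite[\S2.2]{ZZ}. What we add is
the use of the cyclic reordering (Lemma~\ref{cyc}) to get all of
Theorems~\ref{per} and~\ref{sym} at once.

The other results concern $w=\infty$. Expanding each coefficient there, we
regard $\F$ as an element of $\Q((w\iv))[[x]]$. Throughout,
$$L=(1-n^nx)^{-1/n},\qquad X=L^n.$$

\begin{thm}\label{asy}
There are series $\mu\in x\Q[[x]]$ and $\Phi_s\in\Q[[x]]$ such that
$\F=e^{\mu w}\sum_{s\ge0}\Phi_s\,w^{-s}$. The first of them are
\begin{equation}\label{first}
\mu=\int_0^x\frac{L(u)-1}{u}\,du,\qquad \Phi_0=L,\qquad
\Phi_1=\frac{(n-2)(n+1)}{24n}\,(L-L^n).
\end{equation}
\end{thm}

Taking logarithms shows that such an expansion is unique. To describe all of
its terms, define polynomials $\cH_{m,j}(X)$ by $\cH_{0,j}=\delta_{0,j}$,
$\cH_{m,-1}=0$ and
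\begin{equation}\label{Hdef}
\cH_{m,j}=\cH_{m-1,j}+(X-1)\Bigl(X\frac d{dX}+\frac{m-j}n\Bigr)\cH_{m-1,j-1}
\qquad(m\ge1,\ j\ge0).
\end{equation}
With $S_r$ the $r$th elementary symmetric function of $1,\dots,n$, put, for
$1\le k\le n$,
\begin{equation}\label{Ldef}
\L_k=\sum_{i=0}^k\biggl(\binom ni\cH_{n-i,k-i}
-(X-1)\sum_{r=1}^{k-i}\binom{n-r}i\frac{S_r}{n^r}\,\cH_{n-i-r,k-i-r}\biggr)D^i .
\end{equation}

\begin{thm}\label{rec}
{\rm(i)} The $\Phi_s$ are the unique power series with $\Phi_s(0)=\delta_{0,s}$
which satisfy
\begin{equation}\label{Phirec}
\sum_{k=1}^nL^{1-k}\,\L_k(\Phi_{s+1-k})=0\qquad(s\ge0),
\end{equation}
where $\Phi_r=0$ for $r<0$.

{\rm(ii)} Each $\Phi_s$ lies in $L\,\Q[L]$.

{\rm(iii)} For each $s$ there is a polynomial $\Psi_s$ in three variables over
$\Q(\nu)$, whose coefficients have no poles at positive integers, such that
$\Phi_s=\Psi_s(L,L\iv,L^n)|_{\nu=n}$ for all $n\ge1$.
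\end{thm}

In \cite{ZZ} the existence of the expansion is deduced from Theorem~\ref{per}
by a growth argument, and part (ii) from a congruence for $\L_k$ which rests on
an identity between Stirling numbers of both kinds. We need neither. We use the
same conjugated operator as \cite{ZZ} and, as in \cite{Lh}, take $L$ as the
coordinate. The point is that the operator can then be written with polynomial
coefficients (Lemma~\ref{poly}), so that each $\Phi_s/L$ is found by
integrating a polynomial. For part (iii) we use the Riccati form of the
equation, as in the WKB method. This yields a further result.

\begin{thm}\label{conj}
There are polynomials $P_k(\nu,X)$ over $\Q$, of degree at most $k$ in $X$,
such that
$$1+\frac1w\,D\log\F=L\sum_{k=0}^\infty\frac{P_k(n,L^n)}{(nLw)^k}
\qquad\text{for all }n\ge1.$$
\end{thm}

This is the conjecture of \cite[\S3]{ZZ}. (The ``degree $k$'' there has to be
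read as an upper bound, since $P_3=0$.) We do not know of an earlier proof.

\section{Proofs}

\subsection{Preliminaries}

In a product of operators, a power series stands for multiplication by that
series; thus $Dx=x(D+1)$. Replacing $D$ by $D_w$ preserves identities between
operators in $\Q[[x]][D]$, since it is conjugation by $x^w$. The coefficients
$c_d$ of $\F$ satisfy
$$\bigl((w+d)^n-w^n\bigr)\,c_d=c_{d-1}\prod_{j=1}^n\bigl(n(w+d-1)+j\bigr)
\qquad(d\ge1).$$
Hence $\F$ is the only series with constant term $1$, over any field containing
$\Q(w)$, for which
\begin{equation}\label{ode}
\Bigl(D_w^{\,n}-x\prod_{j=1}^n(nD_w+j)\Bigr)\F=w^n\F .
\end{equation}

Write $\U=1+x\Q[[x]]$. Call an operator $\sum_{i=0}^ma_i(x)D^i$, with
$a_i\in\Q[[x]]$, \emph{normalized of order $m$} if it is congruent to $D^m$
modulo $x$. Products of normalized operators are normalized.

\begin{lmm}\label{fac}
Let $A$ be normalized of order $m$.

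{\rm(a)} If $m\ge1$, then $A$ annihilates exactly one element of $\U$.

{\rm(b)} There are $J_0,\dots,J_m\in\U$ with
$A=J_m\iv DJ_{m-1}\iv\cdots DJ_0\iv$.
\end{lmm}

\begin{proof}
Part (a) holds because $A(x^d)=d^mx^d+O(x^{d+1})$ and $d^m$ vanishes only for
$d=0$. Part (b) is trivial for $m=0$. For $m\ge1$, take $J_0$ from (a). The
operator $AJ_0$ annihilates $1$, so it equals $A'D$ with $A'$ normalized of
order $m-1$. Thus $A=A'DJ_0\iv$, and we conclude by induction.
\end{proof}

\begin{lmm}\label{cyc}
Suppose that $F\in\cP$ and $J_0,\dots,J_{n-1}\in\U$ satisfy
\begin{equation}\label{eig}
(D_wJ_{n-1}\iv)\cdots(D_wJ_1\iv)(D_wJ_0\iv)\,F=w^nF .
\end{equation}
Then $(\M^pF)(0,x)=J_p$ for $0\le p\le n-1$, and $\M^nF=F$.
\end{lmm}

\begin{proof}
At $w=0$ the operator in \eqref{eig} is normalized and annihilates both
$F(0,x)$ and $J_0$. So $F(0,x)=J_0$ by Lemma~\ref{fac}(a), and therefore
$\M F=w\iv D_wJ_0\iv F$. Applying $w\iv D_wJ_0\iv$ to \eqref{eig} gives
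$$(D_wJ_0\iv)(D_wJ_{n-1}\iv)\cdots(D_wJ_1\iv)\,\M F=w^n\,\M F ,$$
which is \eqref{eig} for $\M F$ and $(J_1,\dots,J_{n-1},J_0)$. Repeating the
step, we get $(\M^pF)(0,x)=J_p$ for $0\le p\le n-1$. Consequently $w^n\M^nF$ is
the left side of \eqref{eig}, and $\M^nF=F$.
\end{proof}

\subsection{Proof of Theorems~\ref{per} and~\ref{sym}}\label{per_subs}

Since $x(nD+n)=nDx$, we have
$$D^n-x\prod_{j=1}^n(nD+j)=DT,\qquad\text{where}\quad
T=D^{n-1}-nx\prod_{j=1}^{n-1}(nD+j).$$
By Lemma~\ref{fac}(b) we can write
\begin{equation}\label{Tfac}
T=J_{n-1}\iv DJ_{n-2}\iv\cdots DJ_0\iv\qquad(J_p\in\U).
\end{equation}
This turns \eqref{ode} into \eqref{eig}, so Lemma~\ref{cyc} proves
Theorem~\ref{per}. It also shows that $J_p=I_p$ in \emph{any} factorization
\eqref{Tfac}. Comparing the coefficients of $D^{n-1}$ in \eqref{Tfac} gives
\eqref{prod1}.

Let $*$ be the formal adjoint, the anti-automorphism of $\Q[[x]][D]$ which
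fixes power series and sends $D$ to $-D$. From
$$\prod_{j=1}^{n-1}(j-nD)\;x=x\prod_{j=1}^{n-1}(j-n-nD)
=(-1)^{n-1}x\prod_{j=1}^{n-1}(nD+j)$$
we get $T^*=(-1)^{n-1}T$. The adjoint of \eqref{Tfac} therefore reads
$T=I_0\iv DI_1\iv\cdots DI_{n-1}\iv$. This is another factorization of the form
\eqref{Tfac}, which proves \eqref{refl}. Finally, by \eqref{refl} the square of
$\prod_pI_p^{\,n-1-p}$ is $\prod_pI_p^{\,n-1}$, so \eqref{prod2} follows from
\eqref{prod1}.\qed

\subsection{Proof of Theorem~\ref{asy}}\label{asy_subs}

As $\Q[[x]]=\Q[[L-1]]$, we may use $L$ as the coordinate. With $\p=d/dL$,
$$n^nx=\frac{X-1}X,\qquad nD=(X-1)L\,\p .$$
Define $\mu$ by \eqref{first} and put $\tD=e^{-\mu w}D_w\,e^{\mu w}=D+Lw$.
Then $e^{\mu w}\Phi$ solves \eqref{ode} if and only if $\L(\Phi)=0$, where
\begin{equation}\label{Lop}
\L=X\tD^n-(X-1)\prod_{j=1}^n\Bigl(\tD+\frac jn\Bigr)-Xw^n .
\end{equation}

\begin{lmm}\label{poly}
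There are operators $E_k\in\Q[L][\p]$ such that
$$\L L=(X-1)L^{n+1}\sum_{k=1}^nw^{n-k}E_k .$$
Moreover $E_1=\p$ and $E_2(1)=n^{-2}\binom{n+1}4L^{n-2}$
(with $E_2=0$ if $n=1$).
\end{lmm}

\begin{proof}
We have $\tD L^j=L^{j+1}(w+\alpha_j)$ and $(\tD+j/n)L^j=L^{j+1}(w+\beta_j)$,
where
$$\alpha_j=\frac{X-1}n\Bigl(\p+\frac jL\Bigr),\qquad
\beta_j=\frac{X-1}n\,\p+\frac jn\,L^{n-1}.$$
Moving the powers of $L$ to the left one factor at a time, we obtain
$$L^{-n-1}\L L=X(w+\alpha_n)\cdots(w+\alpha_1)
-(X-1)(w+\beta_n)\cdots(w+\beta_1)-w^n .$$
The first term is $L\iv\tD^nL=\bigl(Lw+\frac{X-1}n(L\p+1)\bigr)^n$. When this
power is multiplied out, every word other than $(Lw)^n=Xw^n$ begins with a
power of $Lw$ followed by $X-1$. Since also $\beta_j\in\Q[L][\p]$, the right
side lies in $(X-1)\,\Q[w,L][\p]$. Its $w^n$ terms cancel, and this gives the
$E_k$.

The coefficient of $w^{n-1}$ is the sum over $j$ of
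$X\alpha_j-(X-1)\beta_j=\frac{X-1}n\,\p$, so $E_1=\p$. The coefficient of
$w^{n-2}$ is $\sum_{i<j}\bigl(X\alpha_j\alpha_i-(X-1)\beta_j\beta_i\bigr)$, and
$$\alpha_j\alpha_i(1)=\frac{i(X-1)}{n^2L^2}\bigl((n-1+j)X+1-j\bigr),\qquad
\beta_j\beta_i(1)=\frac{iX}{n^2L^2}\bigl((n-1+j)X+1-n\bigr).$$
Hence $E_2(1)=n^{-2}L^{n-2}\sum_{1\le i<j\le n}i(n-j)$. The last sum counts the
quadruples $0\le h<i<j<l\le n$, so it equals $\binom{n+1}4$.
\end{proof}

Now put $\phi_0=1$ and $\phi_r=0$ for $r<0$. For $s\ge1$ define polynomials
$\phi_s\in\Q[L]$ recursively by
\begin{equation}\label{phi}
\p\phi_s=-\sum_{k=2}^nE_k(\phi_{s+1-k}),\qquad \phi_s|_{L=1}=0 .
\end{equation}
By Lemma~\ref{poly}, $\L$ annihilates $L\sum_s\phi_sw^{-s}$. Since
$e^{\mu w}\in\Q[w][[x]]$, the product $e^{\mu w}L\sum_s\phi_sw^{-s}$ is a
solution of \eqref{ode} in $\Q((w\iv))[[x]]$ with constant term $1$. It is
therefore $\F$. This proves that the expansion exists, with $\Phi_s=L\phi_s$.
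Integrating $\p\phi_1=-E_2(1)$ gives
$\phi_1=\frac{(n-2)(n+1)}{24n}(1-L^{n-1})$, which completes the proof of
\eqref{first}.\qed

\subsection{Proof of Theorems~\ref{rec} and~\ref{conj}}

Part (ii) of Theorem~\ref{rec} has just been proved, since $\Phi_s=L\phi_s$.
For part (i) we only have to expand $\L$ in powers of $w$, which we do as in
\cite{ZZ}. Leibniz's rule, and an induction on $m$ whose step is \eqref{Hdef},
give
$$\tD^m=\sum_{i=0}^m\binom mi\tD^{m-i}(1)\,D^i,\qquad
\tD^m(1)=\sum_{j=0}^m\cH_{m,j}(X)\,(Lw)^{m-j}.$$
Substituting these in
$\L=\tD^n-(Lw)^n-(X-1)\sum_{r=1}^nS_r\,n^{-r}\tD^{n-r}$ yields
$\L=\sum_{k=1}^n(Lw)^{n-k}\L_k$ with $\L_k$ as in \eqref{Ldef}. So
\eqref{Phirec} expresses the vanishing of the coefficient of $w^{n-1-s}$ in
$\L(\sum_s\Phi_sw^{-s})$. By Lemma~\ref{poly}, $\L_1=nLDL\iv$. Its kernel is
$\Q L$, and the uniqueness follows.

We prove Theorem~\ref{conj} next. Put $t=1/(nLw)$. By Theorem~\ref{asy},
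$$v:=\frac1L\Bigl(1+\frac1wD\log\F\Bigr)=\sum_{k\ge0}v_kt^k,
\qquad v_k\in\Q[[x]],\quad v_0=1 .$$
For $m\ge0$ and $\ve\in\{0,1\}$ let
$$G_m(\ve)=\frac{t^m}{\F}\,\Bigl(\prod_{j=1}^m(nD_w+\ve j)\Bigr)(\F).$$
Multiplied by $n^nt^nX/\F$, equation \eqref{ode} becomes
\begin{equation}\label{ric}
X\,G_n(0)-(X-1)\,G_n(1)=1 .
\end{equation}
The operator $\F\iv nD_w\F$ equals $nD+v/t$, so
$G_m=t^m(nD+v/t+\ve m)(t^{1-m}G_{m-1})$. Also $nD(t)=-(X-1)t$. It follows that
$G_m=\sum_{k\ge0}g_{m,k}t^k$, where $g_{m,0}=1$ and, for $k\ge1$, we have
$g_{0,k}=0$ and
\begin{equation}\label{grec}
g_{m,k}-g_{m-1,k}=v_k+\sum_{0<i<k}v_i\,g_{m-1,k-i}
+\bigl(nD+(m-k)(X-1)+\ve m\bigr)g_{m-1,k-1}.
\end{equation}

Say that a quantity has \emph{type $k$} if it is given, for all $m$, $n$ and
$\ve$, by one polynomial in $\Q[m,n,X,\ve]$ of total degree at most $k$ in $X$
and $\ve$. We show by induction that $v_k$ and $g_{m,k}$ have type $k$, the
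case $k=0$ being clear. Since $D(X)=X(X-1)$, the right side of \eqref{grec} is
$v_k$ plus a quantity of type $k$. Each sum $1^r+\dots+m^r$ is a polynomial in
$m$ divisible by $m$. Summing \eqref{grec} therefore gives
$$g_{m,k}=m\bigl(v_k+R(m,\ve)\bigr)$$
with $R$ of type $k$. The coefficient of $t^k$ in \eqref{ric}, divided by $n$,
now reads
$$v_k=X\bigl(R(n,1)-R(n,0)\bigr)-R(n,1).$$
The difference $R(n,1)-R(n,0)$ has degree at most $k-1$ in $X$. So $v_k$ is a
polynomial $P_k(n,X)$ of type $k$, and then $g_{m,k}$ has type $k$ too. This
proves Theorem~\ref{conj}.

It remains to deduce part (iii) of Theorem~\ref{rec}. Write
$\log\sum_s\phi_sw^{-s}=\sum_{j\ge1}\mu_jw^{-j}$. The $\mu_j$ are polynomials
in $L$ which vanish at $L=1$, and
$$P_{j+1}(n,X)=n^{j+1}L^jD(\mu_j)=n^jL^{j+1}(X-1)\,\p\mu_j .$$
In particular $P_{j+1}(n,1)=0$ for all $n$, so
$P_{j+1}(\nu,X)=(X-1)\sum_{i=0}^jc_{ij}(\nu)X^i$ with $c_{ij}\in\Q[\nu]$. Thus
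$\p\mu_j=n^{-j}\sum_ic_{ij}(n)L^{ni-j-1}$. This has no term in $L\iv$, so
$c_{ij}(n)=0$ whenever $ni=j$. The rational functions
$b_{ij}(\nu)=c_{ij}(\nu)/\bigl(\nu^j(\nu i-j)\bigr)$ therefore have no poles at
positive integers, and
\begin{equation}\label{muj}
\mu_j=\sum_{i=0}^jb_{ij}(n)\,\bigl(L^{-j}X^i-1\bigr)\qquad\text{for all }n\ge1
\end{equation}
(a term with $ni=j$ is zero). Since $\Phi_s/L$ is a polynomial in
$\mu_1,\dots,\mu_s$ which does not depend on $n$, part (iii) follows.\qed

\section{Further discussion}

Lemma~\ref{cyc} accounts for all periodic points of $\M$. Given any
$J_0,\dots,J_{n-1}\in\U$, equation \eqref{eig} has exactly one solution
$F\in\cP$: to find the coefficient of $x^d$ one divides by $(w+d)^n-w^n$, which
does not vanish at $w=0$. Conversely, if $\M^nF=F$, then \eqref{eig} holds with
$J_p=(\M^pF)(0,x)$ by the definition of $\M$. So the fixed points of $\M^n$
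correspond bijectively to the elements of $\U^n$, and $\M$ acts on them by the
cyclic shift. The particular form of $\F$ enters Theorems~\ref{per}
and~\ref{sym} only through three facts: its operator is $DT$ with $T$
normalized, the leading coefficient of $T$ is $1-n^nx$, and $T^*=\pm T$.

Zagier and Zinger also suggest that in Theorem~\ref{rec}(iii) the field
$\Q(\nu)$ can be replaced by $\Q[\nu,\nu\iv]$. We have not proved this.
By \eqref{muj} it would follow if $c_{ij}(j/i)=0$ for all $1\le i\le j$. The
argument above gives this vanishing when $i$ divides $j$.

\end{document}
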